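\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{array,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\title[Galois self-covers of projective spaces]{Galois self-covers of
projective spaces without the Shephard--Todd classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

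\begin{abstract}
Luo and Zhang showed that a Galois self-cover of $\PP^n$ splits into blocks
of dimension one and two, and they listed the blocks. Their proof rests on the
classification of complex reflection groups. We give a short proof that does
not. Its main step is a count of pairs of pseudoreflections, which shows that
equality of the invariant degrees passes to irreducible parabolic subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed and has characteristic zero.

\medskip

Let $f\colon\PP^n\to\PP^n$ be a morphism given by forms of degree $q>1$
without common zeros. We call $f$ a \emph{Galois cover} when it induces a
Galois extension of function fields. As $f$ is finite and $\PP^n$ is normal,
the Galois group is then $G=\{g\in\PGL_{n+1}(k)\mid f\circ g=f\}$, and $f$ is
the quotient by $G$.

A \emph{pseudoreflection} is a linear automorphism of finite order whose fixed
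space is a hyperplane, and a \emph{pseudoreflection group} is a finite group
generated by such elements. We write $\mu_q$ for the group of $q$-th roots of
unity, acting by scalars. The purpose of this paper is to give a simpler proof
of the following structure theorem of Luo and Zhang, including its list of
blocks.

\begin{theorem}[{\cite[Theorem~1.1 and Remark~1.2(1)]{LZ26}}]\label{thm:main}
Let $f\colon\PP^n\to\PP^n$ be a Galois cover with group $G$, given by forms of
degree $q>1$. In suitable linear coordinates on the source and on the target,
the following statements hold.
\begin{enumerate}
\item We have $k^{n+1}=V_1\oplus\cdots\oplus V_s$, where each $V_i$ carries an
irreducible pseudoreflection group $\Gamma_i\subset\GL(V_i)$ whose basic
invariants $\Phi_{i,1},\dots,\Phi_{i,r_i}$, with $r_i=\dim V_i$, all have
degree $q$.
\item For $v_i\in V_i$, not all zero,
\[
f([v_1+\cdots+v_s])=[\Phi_{i,j}(v_i)]_{1\le i\le s,\ 1\le j\le r_i}.
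\]
\item $G=(\Gamma_1\times\cdots\times\Gamma_s)/\mu_q$, with $\mu_q$ embedded
diagonally.
\end{enumerate}
Conversely, for any groups $\Gamma_i$ as in \textup{(1)}, the formula in
\textup{(2)} defines a finite Galois cover with group as in \textup{(3)}. Up
to conjugacy, the groups $\Gamma_i$ that occur are exactly the following.
\[
\begin{array}{cccc}
\toprule
r_i & q & \Gamma_i & \Gamma_i/\mu_q\\
\midrule
1 & \text{any} & \mu_q & 1\\
2 & \text{even},\ \ge4 & G(q,2,2) & \text{dihedral of order }q\\
2 & 12 & G_7 & A_4\\
2 & 24 & G_{11} & S_4\\
2 & 60 & G_{19} & A_5\\
\bottomrule
\end{array}
\]
\end{theorem}

Luo and Zhang apply this theorem to prove that $f$ has essential dimension $n$
and that $(\PP^n,R_f/(q-1))$ is log Calabi--Yau, where $R_f$ is the
ramification divisor. Jiang and Luo \cite{JL26} have since shown that $\PP^n$
is the only complex Fano manifold of dimension $n$ and Picard number one with
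a nontrivial Galois self-cover.

\medskip

The depth of Theorem~\ref{thm:main} lies in the bound $r_i\le2$, that is, in
the next statement.

\begin{theorem}\label{thm:rank}
Let $\Gamma\subset\GL(V)$ be an irreducible finite group such that
$k[V]^\Gamma$ is generated by $\dim V$ forms of the same degree. Then
$\dim V\le2$.
\end{theorem}

In \cite[Theorem~2.3]{LZ26} this is deduced from the classification of
Shephard and Todd \cite{ST54}, by inspecting the degrees of the groups
$G(m,p,r)$ and of the $34$ exceptional groups. The appendix of \cite{LZ26}
avoids the classification when $G$ is abelian and $n\ge2$. We know of no
earlier proof that avoids it in general.

Our proof of Theorem~\ref{thm:rank} has no cases. We measure the failure of
the degrees to be equal by a sum of squares $\delta(\Gamma)$, and we show by
counting that $\delta$ cannot increase on passing to the pointwise stabilizer
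of a subspace. This reduces the theorem to $\dim V=3$. There, a
pseudoreflection of maximal order produces one of larger order.

From the theory of reflection groups we use only the three textbook facts in
Theorem~\ref{thm:classical}. To show that they conceal no hard work, we prove
all three in Appendix~\ref{appendix}, which takes less than a page. Klein's
list of the finite subgroups of $\PGL_2(k)$ is used once, at the end, to name
the blocks of dimension two.

\begin{remark}
Several ideas below are borrowed. Lifting $G$ to the linear group that fixes
the forms defining $f$ is the method of \cite[Lemma~3.1]{LZ26}; we only
shorten the verification, which needs neither a degree count nor separation of
orbits. The operator $T$ in Section~\ref{sec:rank} is a weighted form of the
$W$-Laplacian of Chapuy and Douvropoulos, and sorting its terms by fixed
subspaces is the codimension-two case of their parabolic recursion
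(\cite[Proposition~8.3]{CD20}, \cite[Lemma~3.5]{CD21}). Evaluating such an
operator by Schur's lemma goes back to \cite[Ch.~V, \S6]{Bou68}, and related
computations in codimension two appear in \cite{CHL05,dBP26}. The description
of groups of rank two through $\PGL_2(k)$ is classical \cite{ST54,Coh76}. What
we add is the observation that comparing the recursion with Solomon's formula
leaves a sum of squares, together with the maximal order argument.
\end{remark}

\section{Preliminaries}

For $\gamma\in\GL(V)$, let $V^\gamma$ be its fixed space. For a group
$\Gamma\subset\GL(V)$ and a subspace $X\subset V$, let $\Gamma_X$ be the
\emph{parabolic subgroup} of elements that fix $X$ pointwise.

\subsection{Reflection groups}

\begin{definition}
Let $r=\dim V$. A finite group $\Gamma\subset\GL(V)$ is \emph{coregular} if
$k[V]^\Gamma$ is generated by $r$ homogeneous polynomials, called \emph{basic
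invariants}. These are algebraically independent, so their degrees
$d_1,\dots,d_r$ are determined by the Hilbert series of $k[V]^\Gamma$. We call
the $d_j$ the \emph{degrees} and the $d_j-1$ the \emph{exponents} of $\Gamma$.
\end{definition}

\begin{theorem}[\cite{ST54,Sol63,Ste64}]\label{thm:classical}
Let $\Gamma\subset\GL(V)$ be coregular, with degrees $d_1,\dots,d_r$.
\begin{enumerate}
\item $\Gamma$ is generated by pseudoreflections.
\item $\sum_{\gamma\in\Gamma}z^{\dim V^\gamma}=\prod_{j=1}^r(z+d_j-1)$. In
particular, $|\Gamma|=d_1\cdots d_r$.
\item $\Gamma_X$ is coregular for every subspace $X\subset V$.
\end{enumerate}
\end{theorem}

The converse of (1) is also true \cite{ST54,Che55}, but we do not need it.

\begin{lemma}\label{lem:product}
Let $\Gamma\subset\GL(V)$ be coregular, let $V=\bigoplus_iV_i$ be a
decomposition into $\Gamma$-stable subspaces, and let $\Gamma_i$ be the image
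of $\Gamma$ in $\GL(V_i)$. Then $\Gamma=\prod_i\Gamma_i$, each $\Gamma_i$ is
coregular, and basic invariants of the $\Gamma_i$ together form basic
invariants of $\Gamma$.
\end{lemma}

\begin{proof}
A pseudoreflection $\sigma\in\Gamma$ acts nontrivially on only one $V_i$,
because $\sigma-I$ has rank one. By Theorem~\ref{thm:classical}(1) we get
$\Gamma=\prod_i\Gamma_i$, so $k[V]^\Gamma=\bigotimes_ik[V_i]^{\Gamma_i}$.
Minimal sets of homogeneous generators of the factors together form such a set
for the tensor product. They have $\dim V$ elements in total, and the $i$-th
has at least $\dim V_i$ elements. So it has exactly $\dim V_i$.
\end{proof}

In particular, since $X$ has a $\Gamma_X$-stable complement, $\Gamma_X$ acts
faithfully on $V/X$ as a coregular group.

\subsection{Galois covers and invariant forms}

Let $F=(F_0,\dots,F_n)$ be a tuple of forms of degree $q$ on $V=k^{n+1}$. Put
\[
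k[F]=k[F_0,\dots,F_n],\qquad
\Gamma(F)=\{\gamma\in\GL(V)\mid F\circ\gamma=F\}.
\]
If $F\ne0$, the group of scalars in $\Gamma(F)$ is $\mu_q$.

\begin{lemma}\label{lem:lift}
With this notation, the following hold.
\begin{enumerate}
\item If $F$ defines a Galois cover with group $G$, then $\Gamma(F)/\mu_q=G$
and $k[V]^{\Gamma(F)}=k[F]$.
\item If $\Gamma\subset\GL(V)$ is finite and $k[V]^\Gamma=k[F]$, then
$\Gamma=\Gamma(F)\supset\mu_q$, and $F$ defines a finite Galois cover with
group $\Gamma/\mu_q$. Moreover, $\lambda I\in\Gamma$ for every eigenvalue
$\lambda$ of an element of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A matrix $\gamma$ represents an element of $G$ exactly when
$F\circ\gamma=cF$ for some $c\in k^*$, and rescaling $\gamma$ makes $c=1$.
Hence $\Gamma(F)/\mu_q=G$. A nonzero homogeneous $\Gamma(F)$-invariant $h$ is
fixed by $\mu_q$, so it has degree $mq$ for some $m$. Then $h/F_0^m$ is a
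$G$-invariant rational function on $\PP(V)$, whence $h\in k(F_0,\dots,F_n)$.
Since $F^{-1}(0)=\{0\}$, the ring $k[V]$ is finite over $k[F]$. So $k[F]$ is a
polynomial ring, hence normal, and $h$ is integral over it. Thus $h\in k[F]$.

(2) As $k[V]$ is finite over $k[V]^\Gamma$, the cone $F^{-1}(0)$ is $\{0\}$,
and $F$ defines a finite morphism $\PP(V)\to\PP^n$. An invariant rational
function is a quotient of invariant polynomials: multiply its numerator and
denominator by the other translates of the denominator. This operation
preserves homogeneity, so
\[
k(V)^\Gamma=k(F_0,\dots,F_n),\qquad
k(\PP(V))^\Gamma=k(F_1/F_0,\dots,F_n/F_0).
\]
By Galois theory, the first equality gives $\Gamma=\Gamma(F)$, and the second
says that the morphism is Galois with group $\Gamma/\mu_q$. Finally, if
$\gamma v=\lambda v$ with $\gamma\in\Gamma$ and $v\ne0$, then
$\lambda^qF(v)=F(v)\ne0$, so $\lambda I\in\mu_q\subset\Gamma$.
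\end{proof}

\section{Proof of Theorem~\ref{thm:rank}}\label{sec:rank}

Let $\Gamma\subset\GL(V)$ be coregular, and split $V=\bigoplus_iV_i$ into
irreducible summands. Let $m_{i,1},\dots,m_{i,r_i}$ be the exponents of the
factor $\Gamma_i$ of Lemma~\ref{lem:product}, and let $\bar m_i$ be their
mean. Define
\[
\delta(\Gamma)=\sum_{i,j}(m_{i,j}-\bar m_i)^2
=\sum_{i,j}m_{i,j}^2-\sum_ir_i\bar m_i^2 .
\]
This is a nonnegative rational number, and it vanishes exactly when each
$\Gamma_i$ has equal degrees. Formula \eqref{eq:count} below shows that it
does not depend on the splitting.

\begin{proposition}\label{prop:variance}
For every subspace $X\subset V$,
\[
\delta(\Gamma_X)=\sum_{Y\supset X,\ \codim Y=2}\delta(\Gamma_Y),
\]
where only finitely many terms are nonzero. In particular,
$\delta(\Gamma_X)\le\delta(\Gamma)$.
\end{proposition}

\begin{proof}
Let $N$ and $M$ be the numbers of elements of $\Gamma$ whose fixed space has
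codimension one and two, respectively. By Theorem~\ref{thm:classical}(2), they
are the first two elementary symmetric functions of the exponents. Hence
\[
\sum_{i,j}m_{i,j}^2=N^2-2M.
\]

For a pseudoreflection $\sigma\in\Gamma$, put
$p_\sigma=(I-\sigma)/(1-\det\sigma)$. This is a projection of rank one with
kernel $V^\sigma$. The sum $T=\sum_\sigma p_\sigma$ over all $N$
pseudoreflections preserves each $V_i$ and commutes with $\Gamma$, so it is a
scalar on $V_i$ by Schur's lemma. Its trace on $V_i$ is the number of
pseudoreflections in $\Gamma_i$, which is $r_i\bar m_i$ by
Theorem~\ref{thm:classical}(2). The scalar is therefore $\bar m_i$, and
\[
\sum_ir_i\bar m_i^2=\tr(T^2)=\sum_{\sigma,\tau}\tr(p_\sigma p_\tau).
\]
If $V^\sigma=V^\tau$, then $p_\sigma p_\tau=p_\sigma$ has trace $1$.
Subtracting the two displayed formulas, we obtain
\begin{equation}\label{eq:count}
\delta(\Gamma)
=\sum_{(\sigma,\tau)\,:\ V^\sigma\ne V^\tau}\bigl(1-\tr(p_\sigma p_\tau)\bigr)
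\ -\sum_{\gamma\,:\ \codim V^\gamma=2}2 .
\end{equation}

Each term of \eqref{eq:count} comes with a subspace $Y$ of codimension two,
namely $V^\sigma\cap V^\tau$ or $V^\gamma$. Let $c(Y)$ be the total
contribution of the terms with subspace $Y$. Formula \eqref{eq:count} also
holds for $\Gamma_X$, by Theorem~\ref{thm:classical}(3), and its terms for
$\Gamma_X$ are precisely those terms for $\Gamma$ that have $Y\supset X$. Thus
$\delta(\Gamma_X)=\sum_{Y\supset X}c(Y)$. Taking $X$ of codimension two gives
$c(Y)=\delta(\Gamma_Y)\ge0$, which proves the identity. The inequality follows
by comparison with $X=0$.
\end{proof}

\begin{example}
The group $S_4$ in its standard three-dimensional representation has exponents
$1,2,3$, so $\delta=2$. Its parabolic subgroups of rank two are four copies of
$S_3$, each with exponents $1,2$ and $\delta=\frac12$, and three copies of
$S_2\times S_2$, each with $\delta=0$.
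\end{example}

\begin{lemma}\label{lem:chain}
Let $\Gamma\subset\GL(V)$ be irreducible and coregular, let $\sigma\in\Gamma$
be a pseudoreflection, and let $1\le\ell\le\dim V$. Then there is a subspace
$X\subset V^\sigma$, of codimension $\ell$ in $V$, such that $\Gamma_X$ acts
irreducibly on $V/X$.
\end{lemma}

\begin{proof}
For $\ell=1$ take $X=V^\sigma$. Suppose that $X$ has been found for some
$\ell<\dim V$. It is not $\Gamma$-stable, so $\tau X\ne X$ for some
pseudoreflection $\tau\in\Gamma$. Then $X'=X\cap V^\tau$ has codimension
$\ell+1$. As a $\Gamma_X$-module, $V/X'$ is the direct sum of the trivial line
$X/X'$ and a copy of $V/X$, which is irreducible and nontrivial. These are its
only proper nonzero submodules. If $V/X'$ were reducible under the larger
group $\Gamma_{X'}$, both would be $\Gamma_{X'}$-stable by complete
reducibility. But $\tau\in\Gamma_{X'}$ does not preserve $X/X'$.
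\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By hypothesis $\Gamma$ is coregular and $\delta(\Gamma)=0$. By
Proposition~\ref{prop:variance}, whenever $\Gamma_X$ acts irreducibly on
$V/X$, its degrees on $V/X$ are equal. Suppose that $\dim V\ge3$. By
Lemma~\ref{lem:chain} with $\ell=3$, we may replace $(\Gamma,V)$ by a pair
$(\Gamma_X,V/X)$ and assume that $\dim V=3$.

Choose a pseudoreflection $\sigma\in\Gamma$ of maximal order $e$.
Lemma~\ref{lem:chain} with $\ell=2$ gives $V=X\oplus U$, where $X$ is a line
fixed pointwise by $\sigma$ and $\Gamma_X$ acts irreducibly on the plane $U$.
Its degrees on $U$ are equal, say to $d$. So $\Gamma_X\subset\GL(U)$ is a
nonabelian group of order $d^2$, and it contains the scalars $\mu_d$ by
Lemma~\ref{lem:lift}(2). As $\sigma$ fixes a nonzero vector of $U$, we have
$\langle\sigma\rangle\cap\mu_d=1$. The abelian subgroup
$\langle\sigma\rangle\times\mu_d$ is proper, so $ed<d^2$, that is, $e<d$.

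Let $\zeta$ be a primitive $d$-th root of unity. We have just seen that
$\Gamma$ contains $\diag(1,\zeta,\zeta)$, in a basis adapted to $X\oplus U$.
By the last assertion of Lemma~\ref{lem:lift}(2), it also contains $\zeta I$.
Hence it contains $\diag(\zeta,1,1)$, a pseudoreflection of order $d>e$. This
contradicts the choice of $\sigma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We use Klein's list in the following form (see \cite[\S4.4]{Spr77} or
\cite{Bea10}). A noncyclic finite subgroup of $\PGL_2(k)$ is dihedral of even
order at least $4$, or isomorphic to $A_4$, $S_4$ or $A_5$. Each of these
groups occurs, and is unique up to conjugacy.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be a tuple of forms defining $f$, and put $\Gamma=\Gamma(F)$. By
Lemma~\ref{lem:lift}(1), $G=\Gamma/\mu_q$, and $\Gamma$ is coregular with all
degrees equal to $q$. Split $V=k^{n+1}$ into irreducible summands. Then
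Lemma~\ref{lem:product} and Theorem~\ref{thm:classical}(1) give (1) and (3).
The components of $F$ and the $\Phi_{i,j}$ are two bases of the degree $q$
part of $k[V]^\Gamma$, so a linear change on the target gives (2). Conversely,
for groups as in (1), the $\Phi_{i,j}$ generate the invariants of
$\prod_i\Gamma_i$, and Lemma~\ref{lem:lift}(2) applies.

It remains to list the blocks. By Theorem~\ref{thm:rank} they have dimension
at most two. In dimension one, the only group of degree $q$ is $\mu_q$.

Let $B\subset\PGL_2(k)$ have order $q$. Since $\PP^1/B\cong\PP^1$, the
quotient map is given by a pair $\Phi$ of binary forms of degree $q$, unique
up to a linear change on the target. Put $\widehat B=\Gamma(\Phi)$. By
Lemma~\ref{lem:lift}, $B\mapsto\widehat B$ is a bijection from the subgroups
of order $q$ in $\PGL_2(k)$ to the coregular subgroups of $\GL_2(k)$ with
degrees $(q,q)$. Its inverse is $\Gamma\mapsto\Gamma/\mu_q$, so it respects
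conjugacy. The group $\widehat B$ is reducible exactly when it is
diagonalizable, that is, when $B$ is cyclic. So the blocks of dimension two
correspond to the groups in Klein's list, and we only have to write them down.

If $B$ is dihedral of order $q$, we may take $\Phi=(x^q+y^q,(xy)^{q/2})$. Then
$\widehat B$ consists of the monomial matrices whose nonzero entries $a,b$
satisfy $a^q=b^q=(ab)^{q/2}=1$. This is the definition of $G(q,2,2)$.

If $B$ is $A_4$, $S_4$ or $A_5$, then $q$ is $12$, $24$ or $60$, and every
element of $B$ has order dividing $q/2$. So every $\gamma$ in the preimage
$B^*\subset\SL_2(k)$ of $B$ satisfies $\gamma^q=I$. We have
$\Phi\circ\gamma=c\Phi$ for a constant $c$, and evaluating at an eigenvector
of $\gamma$ gives $c=1$. Hence $\widehat B=\mu_qB^*$. These three groups are
the ones named $G_7$, $G_{11}$ and $G_{19}$ (see \cite[Chapter~6]{LT09}).
\end{proof}

\begin{remark}
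The computation of the essential dimension in \cite{LZ26} consults the
classification once more, to find a pseudoreflection of order two in each
block of dimension two \cite[Lemma~5.1]{LZ26}. This can also be seen directly.
A noncyclic $B$ contains an involution. A lift $\gamma\in\widehat B$ of it has
eigenvalues $\pm\lambda$, and $\lambda^{-1}\gamma\in\widehat B$ by
Lemma~\ref{lem:lift}(2).
\end{remark}

\appendix

\section{A proof of Theorem~\ref{thm:classical}}\label{appendix}

We claim no novelty here. Parts (1) and (2) are proved by Solomon's method of
invariant differential forms \cite{Sol63}. Part (3) is the usual local
argument for Steinberg's theorem; compare \cite{Leh04}.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Let $F_1,\dots,F_r$ be basic invariants, let $W\subset\Gamma$ be the subgroup
generated by the pseudoreflections, and put $R=k[V]^W$. We claim that the
$W$-invariant polynomial differential forms on $V$ form a free $R$-module with
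basis $\dd F_J=\bigwedge_{j\in J}\dd F_j$, where $J\subset\{1,\dots,r\}$.

A prime divisor fixed pointwise by a nontrivial element of $\Gamma$ is a
hyperplane $H$, and $\Gamma_H\subset W$ is cyclic. By the ramification formula
for $V\to V/\Gamma=\mathbf{A}^r$, the form
$\omega=\dd F_1\wedge\cdots\wedge\dd F_r$ has divisor
$\sum_H(|\Gamma_H|-1)H$. Choose coordinates in which a generator of $\Gamma_H$
is $\diag(\zeta,1,\dots,1)$. If $h\,\dd x_1\wedge\cdots\wedge\dd x_r$ is
$W$-invariant, then every exponent of $x_1$ in $h$ is $-1$ modulo
$|\Gamma_H|$. So every $W$-invariant polynomial $r$-form is divisible by
$\omega$, and hence lies in $R\omega$. Now write any $W$-invariant polynomial
form uniquely as $\sum_Ja_J\,\dd F_J$ with $a_J\in k(V)$. Wedging its part of
degree $|J|$ with $\dd F_{J^c}$ shows that $a_J\in R$. This proves the claim.

(1) Let $h\in R$ be homogeneous of positive degree. By the claim,
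$\dd h=\sum_ja_j\,\dd F_j$, with $a_j\in R$ homogeneous of degree less than
$\deg h$. Euler's formula gives $(\deg h)h=\sum_jd_ja_jF_j$. By induction on
the degree, $R=k[V]^\Gamma$. Hence $W=\Gamma$ by Galois theory.

(2) Grade the invariant forms by polynomial degree, recorded by $t$, and by
form degree, recorded by $y$. Computing their Hilbert series once by averaging
traces and once from the claim, we get
\[
\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\frac{\det(I+y\gamma)}{\det(I-t\gamma)}
=\prod_{j=1}^r\frac{1+yt^{d_j-1}}{1-t^{d_j}}.
\]
Substitute $y=z(1-t)-1$ and then set $t=1$. For an eigenvalue $\lambda$ of
$\gamma$, the factor $(1+y\lambda)/(1-t\lambda)$ becomes $z$ if $\lambda=1$,
and $1$ otherwise. Thus
\[
\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}z^{\dim V^\gamma}
=\prod_{j=1}^r\frac{z+d_j-1}{d_j}.
\]
The coefficients of $z^r$ give $|\Gamma|=d_1\cdots d_r$, and (2) follows.

(3) By induction on $\dim X$, we may assume that $X=kv$. The completed local
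ring of $V/\Gamma$ at the image of $v$ is
$(\widehat{\mathcal O}_{V,v})^{\Gamma_X}$, and it is regular. Translation by
$v$ commutes with $\Gamma_X$, so it identifies this ring with
$(\widehat{\mathcal O}_{V,0})^{\Gamma_X}$. Hence $V/\Gamma_X$ is smooth at the
image of $0$. By the graded Nakayama lemma, $k[V]^{\Gamma_X}$ has $r$
homogeneous generators.
\end{proof}

\end{document}
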